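# The Bapat–Sunder Matrix: Pate's Inequality and the Sharp Logarithmic Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bapat and Sunder conjectured that the permanent of a positive-semidefinite matrix $A$ is the largest eigenvalue of $F(A)=(a_{ij}\operatorname{per}A(i|j))$. That conjecture is false, but a consequence of it, posed by Pate in 2008, has remained open. This paper proves Pate's inequality in every order, with a remainder term and the cases of equality. It also determines the size of the failure of the original conjecture up to an additive constant. In order $n$, the supremum of $\lambda_{\max}(F(A))/\operatorname{per}A$ is $\log n+O(1)$ over the complex numbers and $\frac12\log n+O(1)$ over the reals. The proofs split the Gram vectors into distinguished and residual components. This leads to a sum-of-squares certificate for Pate's inequality and to explicit near-extremal matrices of ranks two and three.

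**Key words.** permanent, positive-semidefinite matrix, Bapat–Sunder conjecture, permanental compound, Gram matrix

**AMS subject classifications.** 15A15, 15A42, 15B57

## 1. Introduction and main theorems

Pate's problem asks whether every Hermitian positive-semidefinite matrix $A=(a_{ij})$ satisfies

$$a_{11}\operatorname{per}A(1|1)-a_{12}\operatorname{per}A(1|2)-a_{21}\operatorname{per}A(2|1)+a_{22}\operatorname{per}A(2|2)\le 2\operatorname{per}A, \tag{1.1}$$

where $A(i|j)$ is $A$ with row $i$ and column $j$ deleted. It was raised in [9] and is Conjecture 11 in the survey of Wanless [16]. The first theorem below answers it affirmatively. The second concerns the eigenvalue conjecture from which (1.1) arose, and finds the factor by which that conjecture must be corrected.

Put

$$F(A)=\bigl(a_{ij}\operatorname{per}A(i|j)\bigr)_{i,j=1}^n .$$

By Laplace expansion every row of $F(A)$ sums to $\operatorname{per}A$, so the permanent is an eigenvalue. Bapat and Sunder [1] conjectured that it is the largest one. This is a special case of Soules's permanent-on-top conjecture, a strengthening of Lieb's permanental-dominance conjecture [7]. Inequality (1.1) is the Bapat–Sunder bound tested on the vector $(1,-1,0,\dots,0)$.

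Bapat and Sunder proved their conjecture for $n\le3$. Pate [9] proved it on a subcone of the positive-semidefinite matrices and for those with nonnegative entries. The permanent-on-top conjecture was disproved by Shchesnovich [12], and Tran [14] later gave a simpler example. Drury [4] disproved the Bapat–Sunder eigenvalue conjecture with a complex matrix of order eight, whose top eigenvalue exceeds the permanent by about $1.7\%$. Chalmers [2] has recently disproved it over the reals. The matrix $F(A)$ also occurs in the study of boson bunching [10].

The diagram of conjectures in [16] leaves four open: those of Lieb, Marcus and Chollet, and (1.1). T. Zhang [19] has since proved Chollet's conjecture. Lieb's conjecture has been proved in order four [17] and announced for ordinary immanants [6]. Marcus's conjecture is known in several ranges [11, 15].

These results do not decide (1.1), and the counterexamples listed in [16] do not appear to violate it. Individual counterexamples also leave open whether $\lambda_{\max}(F(A))/\operatorname{per}A$ is bounded. New eigenvalue bounds of this kind are requested in [16] and in [18, Question 2].

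**Theorem 1.1 (Pate's inequality).** *Let $n\ge2$, let $A\succeq0$ have order $n$, and let $A''$ be $A$ with its first two rows and columns deleted. Then the left side of (1.1) is at most*

$$2\operatorname{per}A-|a_{12}|^2\operatorname{per}A''. \tag{1.2}$$

*If $A$ has positive diagonal, equality holds in (1.1) exactly when the first two rows of $A$ have no nonzero off-diagonal entry.*

The empty matrix has permanent one, and logarithms are natural. For $\mathbb K=\mathbb C$ or $\mathbb R$, let $\beta_n(\mathbb K)$ be the supremum of $\lambda_{\max}(F(A))/\operatorname{per}A$ over positive-semidefinite $A\in M_n(\mathbb K)$ with positive diagonal. The Bapat–Sunder conjecture asserted that $\beta_n(\mathbb C)=1$.

**Theorem 1.2 (Logarithmic bound).** *For every $n\ge2$,*

$$\log n-28\le\beta_n(\mathbb C)\le\log n+4,\qquad \tfrac12\log n-14\le\beta_n(\mathbb R)\le\tfrac12\log n+2 .$$

*The lower bounds already hold for complex matrices of rank at most two and for real matrices of rank at most three.*

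By continuity, the suprema are unchanged if $A$ is required to be positive definite. The additive constants have not been optimized, and the theorem does not locate the smallest counterexample. The conjectures of Lieb and Marcus are not addressed here.

The argument has three parts. A theorem of Lieb controls $F(A)$ on vectors with entries $0$ and $1$, and a level-set decomposition then gives the upper bounds. Applied to $(1,-1,0,\dots,0)$, this method gives only $4\operatorname{per}A$, so (1.1) needs its own certificate. An explicit construction supplies the lower bounds.

The last part adapts the residual-vector normalization that Zeng [17] used for the non-real characters of $A_4$. One fixes a direction $u$ and divides each Gram vector by its component along $u$, so that it becomes $u+w_i$ with $w_i\perp u$. In the notation of Section 2,

$$\operatorname{per}A=\sum_{j=0}^n(n-j)!\,\|e_j(w_1,\dots,w_n)\|^2,$$

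where $e_j$ is the elementary symmetric polynomial. The permanent therefore sees the residual vectors only through sums in which cancellation is possible, whereas $F(A)$ also sees their Gram matrix. We place the residuals on concentric regular polygons, which cancels most of the $e_j$ while leaving $\sum_i\|w_i\|^2$ of order $n\log n$. For (1.1) we distinguish a plane containing the first two Gram vectors. As in [17], the gap then becomes a Hermitian form whose sign is certified by squares.

Section 2 sets up the Gram representation, and Section 3 proves the upper bounds. Section 4 proves Theorem 1.1. Section 5 constructs the examples and completes Theorem 1.2. Section 6 gives two consequences, one of which answers a question of Drury. Appendix A contains the ring expansion and the elementary estimates.

## 2. Reductions and the Gram representation

### 2.1. Products of linear forms

Give $\mathbb C[z_1,\dots,z_d]$ the inner product, linear in its first argument, in which the monomials are orthogonal and $\|z^\alpha\|^2=\alpha!$. We use three standard facts. The inner product is invariant under unitary changes of variables. The adjoint of multiplication by $z_j$ is $\partial/\partial z_j$. For linear forms, one has the Marcus–Newman formula [8]

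$$\langle \ell_1\cdots\ell_m,\ \ell'_1\cdots\ell'_m\rangle=\operatorname{per}\bigl(\langle\ell_i,\ell'_j\rangle\bigr). \tag{2.1}$$

Given $A\succeq0$, choose linear forms with $\langle\ell_i,\ell_j\rangle=a_{ij}$ in $d\ge2$ variables. Put $f=\ell_1\cdots\ell_n$ and $f_i=\prod_{j\ne i}\ell_j$.

**Lemma 2.1 (Gram representation).** *One has $\operatorname{per}A=\|f\|^2$, and $F(A)$ is the Gram matrix of the tensors $\ell_i\otimes f_i$. Hence $\lambda_{\max}(F(A))$ is the maximum, over unit vectors $c\in\mathbb C^n$, of*

$$Q(c):=\sum_{i,j}c_i\bar c_jF(A)_{ij}=\Bigl\|\sum_i c_i\,\ell_i\otimes f_i\Bigr\|^2. \tag{2.2}$$

*Proof.* Formula (2.1) gives $\|f\|^2=\operatorname{per}A$ and $\langle f_i,f_j\rangle=\operatorname{per}A(i|j)$. ∎

In particular, $\sqrt Q$ is a seminorm. The left side of (1.1) is $Q(1,-1,0,\dots,0)$.

**Lemma 2.2 (Scaling).** *Replacing each $\ell_i$ by $s_i\ell_i$, with $s_i\in\mathbb C$, multiplies $F(A)$, $\operatorname{per}A$ and $|a_{12}|^2\operatorname{per}A''$ by the same factor $\prod_i|s_i|^2$.*

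*Proof.* The polynomial $f$ and every tensor $\ell_i\otimes f_i$ are multiplied by $\prod_i s_i$. The last quantity equals $|\langle\ell_1,\ell_2\rangle|^2\|\ell_3\cdots\ell_n\|^2$. ∎

If a diagonal entry of $A$ vanishes, then some $\ell_i$ is zero and all three quantities vanish. We assume from now on that the diagonal is positive.

### 2.2. Residual-vector normalization

Let $u$ and $v$ be orthonormal linear forms. If no $\ell_i$ is orthogonal to $u$, Lemma 2.2 allows us to write $\ell_i=u+w_i$ with $w_i\perp u$. A residual direction $v$ then provides a test vector.

**Lemma 2.3 (Residual test).** *Put $\kappa_i=\langle w_i,v\rangle$ and $S=\sum_i|\kappa_i|^2$. If $S>0$, then*

$$\lambda_{\max}(F(A))\ge\frac1S\Bigl\|\sum_i|\kappa_i|^2f_i\Bigr\|^2 .$$

*Proof.* Take $c_i=\bar\kappa_i$ in (2.2), so that $\|c\|^2=S$. Projecting the first tensor factor onto $v$ leaves $v\otimes\sum_i|\kappa_i|^2f_i$. ∎

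## 3. General inequalities and the upper bounds

### 3.1. Vectors with entries zero and one

We use the following theorem of Lieb [7], also stated as [16, Theorem 1]. *If $A\succeq0$ and all entries of a principal submatrix of $A$ are multiplied by $x$, then the permanent of the resulting matrix is a polynomial in $x$ with nonnegative coefficients.*

The next lemma is an immediate consequence. We believe it is already in [9] and claim no novelty for it.

**Lemma 3.1.** *For every $T\subseteq\{1,\dots,n\}$, one has $Q(\mathbf 1_T)\le|T|\operatorname{per}A$.*

*Proof.* Let $\pi(x)$ be Lieb's polynomial for the submatrix indexed by $T$. Its degree is at most $|T|$, so $\pi'(1)\le|T|\,\pi(1)$. Here $\pi(1)=\operatorname{per}A$, and

$$\pi'(1)=\sum_{i,j\in T}a_{ij}\operatorname{per}A(i|j)=Q(\mathbf 1_T).\qquad∎$$

### 3.2. Arbitrary vectors

The passage to general vectors is the standard comparison of the Lorentz norm $\ell^{2,1}$ with $\ell^2$.

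**Proposition 3.2 (Upper bounds).** *Let $\Lambda=2+\frac12\log(n/2)$. Then $Q(c)\le\Lambda\|c\|^2\operatorname{per}A$ for $c\in\mathbb R^n$, and $Q(c)\le2\Lambda\|c\|^2\operatorname{per}A$ for $c\in\mathbb C^n$.*

*Proof.* Put $\delta_j=\sqrt j-\sqrt{j-1}$. Suppose first that $c$ is nonnegative, with positive entries $c_{(1)}\ge\dots\ge c_{(p)}$, and set $c_{(p+1)}=0$. Then

$$c=\sum_{j=1}^p\bigl(c_{(j)}-c_{(j+1)}\bigr)\mathbf 1_{T_j},\qquad |T_j|=j,$$

where $T_j$ indexes the $j$ largest entries. The triangle inequality, Lemma 3.1 and summation by parts give

$$\sqrt{Q(c)}\le\sqrt{\operatorname{per}A}\ \sum_{j=1}^pc_{(j)}\delta_j. \tag{3.1}$$

For $j\ge2$, Cauchy–Schwarz yields

$$\delta_j^2=\Bigl(\int_{j-1}^j\frac{dx}{2\sqrt x}\Bigr)^2\le\int_{j-1}^j\frac{dx}{4x}.$$

Thus $H_p:=\sum_{j\le p}\delta_j^2\le1+\frac14\log p$ for $p\ge1$, and $H_0=0$.

Now let $c$ be real, with $p$ positive and $q$ negative entries. Apply (3.1) to its positive and negative parts, add the results, and use Cauchy–Schwarz once more. This gives

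$$Q(c)\le(H_p+H_q)\|c\|^2\operatorname{per}A .$$

If $p,q\ge1$, then $pq\le n^2/4$, so $H_p+H_q\le\Lambda$. Otherwise $H_p+H_q\le1+\frac14\log n\le\Lambda$.

For complex $c$, use $\sqrt{Q(c)}\le\sqrt{Q(\operatorname{Re}c)}+\sqrt{Q(\operatorname{Im}c)}$ and $\|\operatorname{Re}c\|+\|\operatorname{Im}c\|\le\sqrt2\,\|c\|$. ∎

## 4. Pate's inequality: reduction to a residual form

### 4.1. The gap

By Lemma 2.2 we may assume that $\|\ell_1\|=\|\ell_2\|=1$ and $a:=a_{12}\in[0,1]$. Put $\sigma=(1+a)/2$ and $\tau=(1-a)/2$. There are orthonormal forms $u,v$ with

$$\ell_1=\sqrt\sigma\,u+\sqrt\tau\,v,\qquad\ell_2=\sqrt\sigma\,u-\sqrt\tau\,v .$$

Indeed, take $u$ proportional to $\ell_1+\ell_2$ and $v$ proportional to $\ell_1-\ell_2$. If $a=1$, let $v$ be any unit form orthogonal to $u$. This is the Takagi normal form of $\ell_1\ell_2$, which is also used in [11] for Marcus's conjecture.

Regard $u$ and $v$ as the first two variables, and expand

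$$g:=\ell_3\cdots\ell_n=\sum_{p,q\ge0}\frac{u^pv^q}{\sqrt{p!\,q!}}\;g_{pq},$$

where the $g_{pq}$ are polynomials in the residual variables. Then $\operatorname{per}A''=\|g\|^2=\sum\|g_{pq}\|^2$. Define

$$\Delta=\operatorname{per}A-\tfrac12Q(1,-1,0,\dots,0),\qquad X=\|(\sigma\partial_u^2-\tau\partial_v^2)g\|^2 .$$

**Lemma 4.1 (Exact gap identity).**

$$\Delta=X+\sum_{p,q}\bigl(2a^2+\sigma(1+3a)p+\tau(1-3a)q\bigr)\|g_{pq}\|^2. \tag{4.1}$$

*Proof.* We have

$$\ell_1\otimes\ell_2g-\ell_2\otimes\ell_1g=2\sqrt{\sigma\tau}\,(v\otimes ug-u\otimes vg).$$

Consequently

$$Q(1,-1,0,\dots,0)=4\sigma\tau\bigl(\|ug\|^2+\|vg\|^2\bigr)=4\sigma\tau\sum(p+q+2)\|g_{pq}\|^2 .$$

Also $\operatorname{per}A=\|(\sigma u^2-\tau v^2)g\|^2$. Expand this square using

$$\langle u^2g,v^2g\rangle=\langle\partial_v^2g,\partial_u^2g\rangle,\qquad \|u^2g\|^2=\|\partial_u^2g\|^2+\sum(4p+2)\|g_{pq}\|^2,$$

and the corresponding identity for $v$. The result is

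$$\operatorname{per}A=X+\sum\bigl(\sigma^2(4p+2)+\tau^2(4q+2)\bigr)\|g_{pq}\|^2 .$$

Subtract, and use $\sigma-\tau=a$, $\ 4\sigma-2\tau=1+3a$ and $4\tau-2\sigma=1-3a$. ∎

### 4.2. Positivity of the residual form

The coefficient of $q$ in (4.1) is negative for $\frac13<a<1$. The next lemma extracts a compensating term from $X$. It does not use the fact that $g$ is a product of linear forms.

**Lemma 4.2 (Weighted squares).**

$$X\ge\sum_{p,q}\Bigl(\frac{2\tau^2q(q-1)}{p+3}-2\sigma^2p\Bigr)\|g_{pq}\|^2 .$$

*Proof.* Write $X=\sum_{p,q}\|Y_{pq}-Z_{pq}\|^2$, where

$$Y_{pq}=\tau\sqrt{(q+1)(q+2)}\,g_{p,q+2},\qquad Z_{pq}=\sigma\sqrt{(p+1)(p+2)}\,g_{p+2,q}.$$

For $k>0$ there is the identity

$$\|Y-Z\|^2=\frac{k}{1+k}\|Y\|^2-k\|Z\|^2+\frac1{1+k}\|Y-(1+k)Z\|^2 .$$

Apply it to the $(p,q)$ term with $k=2/(p+1)$ and discard the last square. That term is then at least

$$\frac{2\tau^2(q+1)(q+2)}{p+3}\|g_{p,q+2}\|^2-2\sigma^2(p+2)\|g_{p+2,q}\|^2 .$$

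Sum over $p,q$ and shift the indices. Including the negative terms with $p<2$ only decreases the sum. ∎

**Proposition 4.3.** *One has $\Delta\ge\frac12a^2\|g\|^2$.*

*Proof.* Put $y=\tau q\ge0$. Since $\sigma(1+3a)-2\sigma^2=a(1+a)$, Lemmas 4.1 and 4.2 give $\Delta\ge\sum W_{pq}\|g_{pq}\|^2$, where

$$W_{pq}=2a^2+a(1+a)p+\Bigl(1-3a-\frac{1-a}{p+3}\Bigr)y+\frac{2y^2}{p+3}.$$

The coefficient of $y$ is at least

$$1-3a-\frac{1-a}3=-2a+\frac23(1-a)\ge-2a .$$

Moreover, $2a^2+a(1+a)p\ge2a^2(p+1)\ge\frac23a^2(p+3)$. Hence

$$W_{pq}\ge\frac23a^2(p+3)-2ay+\frac{2y^2}{p+3}
=\frac2{p+3}\Bigl(y-\frac{a(p+3)}2\Bigr)^2+\frac{a^2(p+3)}6\ge\frac{a^2}2 .\qquad∎$$

### 4.3. Completion of the first theorem

*Proof of Theorem 1.1.* Proposition 4.3 is the bound (1.2).

Suppose that the diagonal is positive and $\Delta=0$. Since $g\ne0$, Proposition 4.3 forces $a=0$. Identity (4.1) then reads

$$\Delta=X+\tfrac12\sum(p+q)\|g_{pq}\|^2,$$

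so $g$ involves neither $u$ nor $v$. The degree in a variable is additive over nonzero factors. Therefore none of $\ell_3,\dots,\ell_n$ involves $u$ or $v$, which means that $a_{1j}=a_{2j}=0$ for $j\ge3$.

Conversely, if the first two rows have no nonzero off-diagonal entry, both sides of (1.1) equal $2a_{11}a_{22}\operatorname{per}A''$. ∎

## 5. Near-extremal residual configurations

Regular polygons already appear in the counterexamples of Drury [3] and Tran [14]. Here we use about $\sqrt n$ polygons, with radii spread over many scales. The one with $r$ vertices contributes approximately $2/r$ to the ratio in the complex case, and half as much in the real case.

### 5.1. The construction

Throughout this section, $\log n>28$. Put $L=\lfloor\sqrt n/40\rfloor$. For $2\le r\le L$, define

$$\eta_r=\frac{4\log r}r+\frac{40r}{\sqrt n},\qquad\theta_r=e^{-\eta_r},\qquad t_r=\Bigl(\frac{2n\theta_r}{r(r+1)}\Bigr)^{1/2}. \tag{5.1}$$

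Since $0\le\eta_r\le4/e+1<\log12$, we have $\frac1{12}\le\theta_r\le1$. Let $M=2+3+\dots+L$ and $N=n-M$. Then $M\le n/1600$, and in particular $M<N$.

Let $u,u',v$ be orthonormal variables. Take $\epsilon=0$ for the complex example and $\epsilon=1$ for the real one. The $r$th *ring* consists of the $r$ forms

$$u+\omega t_rv+\epsilon\,\omega^2u',\qquad\omega^r=1 .$$

Add $N$ *base* forms $u+\epsilon\zeta u'$, where the unimodular numbers $\zeta$ are defined by $\prod_\zeta(u+\zeta u')=u^N+u'^N$. Let $A$ be the Gram matrix of all $n$ forms. Its rank is at most $2+\epsilon$.

Write $P_r$ for the product of the $r$th ring, and put $P=\prod_rP_r$. Then $f=(u^N+\epsilon u'^N)P$.

**Lemma 5.1 (Reality and the permanent).** *If $\epsilon=1$, multiplying the forms by suitable unimodular constants makes $A$ real. In both cases,*

$$\operatorname{per}A=2^\epsilon\|u^NP\|^2,\qquad\|u^NP\|^2\ge n!. \tag{5.2}$$

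*Proof.* Set $u=(z_1+iz_2)/\sqrt2$, $u'=(z_1-iz_2)/\sqrt2$ and $v=z_3$. When $\epsilon=1$, each of the $n$ forms is a unimodular multiple of a form $\bar\xi u+\xi u'+tv$ with $|\xi|=1$ and $t\ge0$. Such a form has real coefficients in $z_1,z_2,z_3$.

Still with $\epsilon=1$, every monomial of $u^NP$ has degree at least $N$ in $u$, while every monomial of $u'^NP$ has degree at most $M<N$ in $u$. The two polynomials are therefore orthogonal. They have equal norms because $P$ is symmetric in $u$ and $u'$, as (A.1) shows. This proves the equality in (5.2), which is trivial when $\epsilon=0$.

The inequality holds because the coefficient of $u^n$ in $u^NP$ is one. ∎

### 5.2. The residual terms

Write $P_r=u^r+E_r$. By (A.1), $E_r$ is a sum of terms of two kinds:

1. a multiple of $(uu')^pv^{r-2p}$, where $0\le p\le r/2$, with coefficient of modulus at most $t_r^{\,r-2p}\,r^p/p!$;
2. the term $\epsilon u'^r$.

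For $I\subseteq\{2,\dots,L\}$, put $j=\sum_{r\in I}r$. Multiply out $u^{n-j}\prod_{r\in I}E_r$ without collecting like terms, and let $m(I)$ be the sum of the norms of the resulting terms.

**Lemma 5.2 (Residual estimate).** *For every such $I$,*

$$m(I)\le\sqrt{n!}\ \prod_{r\in I}\frac2{r^2}.$$

*Proof.* The empty set gives equality, so let $I$ be nonempty. Put $x=\sqrt{j/n}\le1/40$.

Consider a term which takes exponents $p_r$ of $u'$ and $q_r$ of $v$ from $E_r$. Put $p=\sum p_r$ and $q=\sum q_r$, so that $p+q\le j$. Its monomial is $u^{n-p-q}u'^pv^q$, whose squared norm is

$$n!\,\frac{p!\,q!}{n(n-1)\cdots(n-p-q+1)}\le n!\;e^{j^2/n}\,\frac{p!\,q!}{n^{p+q}} .$$

Here we used $1-s\ge e^{-2s}$ for $0\le s\le\frac12$.

We have $p!/n^p\le x^{2p}$. Since $q_s\le s$ for all $s$, each partial sum $\sum_{s\le r}q_s$ is at most $r(r+1)/2$. Splitting $q!$ into consecutive runs of $q_r$ factors therefore gives

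$$q!\le\prod_{r\in I}\Bigl(\frac{r(r+1)}2\Bigr)^{q_r}.$$

By (5.1), it follows that

$$\frac{q!}{n^q}\prod_{r\in I}t_r^{2q_r}\le\prod_{r\in I}\theta_r^{q_r}.$$

Summing over the possible terms of each $E_r$, we obtain

$$\frac{m(I)}{\sqrt{n!}}\le e^{j^2/(2n)}\prod_{r\in I}\Bigl(x^r+\sum_{0\le k\le r/2}\frac{(rx)^k}{k!}\,\theta_r^{\,r/2-k}\Bigr).$$

Because $\theta_r\ge\frac1{12}$ and $x\le\theta_r^{1/2}$, the factor indexed by $r$ is at most $2\theta_r^{r/2}e^{12rx}$. Also $j^2/(2n)\le jx$. Thus

$$\frac{m(I)}{\sqrt{n!}}\le e^{13jx}\prod_{r\in I}2\theta_r^{r/2}. \tag{5.3}$$

For $r\in I$, the partial sum $j_r=\sum_{s\in I,\,s\le r}s$ is at most $r^2$. Hence

$$j_r^{3/2}-(j_r-r)^{3/2}\le\tfrac32\,r\sqrt{j_r}\le\tfrac32\,r^2 .$$

Adding these inequalities gives

$$13jx=\frac{13\,j^{3/2}}{\sqrt n}\le\sum_{r\in I}\frac{20r^2}{\sqrt n}.$$

Finally, $\theta_r^{r/2}=r^{-2}e^{-20r^2/\sqrt n}$, so (5.3) proves the lemma. ∎

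### 5.3. The test vector

In the notation of Lemma 2.3, $|\kappa_i|=t_r$ on the $r$th ring and $\kappa_i=0$ on the base forms. Hence $S=\sum_r rt_r^2$. Appendix A.2 shows that

$$S\ge n(\log n-20). \tag{5.4}$$

**Proposition 5.3 (Lower bound).** *The matrix $A$ satisfies*

$$\lambda_{\max}(F(A))\ge2^{-\epsilon}(\log n-28)\operatorname{per}A .$$

*Proof.* Each form has coefficient one on $u$. The sum of $P_r/\ell$ over the forms $\ell$ in the $r$th ring is therefore $\partial_uP_r$. Consequently

$$\sum_i|\kappa_i|^2f_i=(u^N+\epsilon u'^N)P^\sharp,\qquad P^\sharp:=\sum_rt_r^2\,(\partial_uP_r)\prod_{s\ne r}P_s .$$

As in Lemma 5.1, the polynomials $u^NP^\sharp$ and $u'^NP^\sharp$ are orthogonal. Multiplication by $u$ has norm at most $\sqrt n$ on homogeneous polynomials of degree $n-1$. Lemma 2.3 now gives

$$\lambda_{\max}(F(A))\ge\frac{\|u^NP^\sharp\|^2}S\ge\frac{\|u^{N+1}P^\sharp\|^2}{nS}. \tag{5.5}$$

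Put $\widetilde E_r=(r-u\partial_u)E_r$. This operation multiplies each term of $E_r$ by a number in $[0,r]$. Since $u\partial_uP_r=rP_r-\widetilde E_r$, we have

$$u^{N+1}P^\sharp=S\,u^NP-\sum_rt_r^2\,u^N\widetilde E_r\prod_{s\ne r}P_s. \tag{5.6}$$

Expand each $P_s$ as $u^s+E_s$ and apply Lemma 5.2. Using $\prod_{s\ge2}(1+2/s^2)\le e^{\pi^2/3-2}<4$, we get

$$\Bigl\|u^N\widetilde E_r\prod_{s\ne r}P_s\Bigr\|\le r\sum_{I\ni r}m(I)\le\frac8r\sqrt{n!}\,.$$

The sum subtracted in (5.6) therefore has norm at most

$$16n\sqrt{n!}\,\sum_{r\ge2}\frac1{r^2(r+1)}\le16n\sqrt{n!}\,\sum_{r\ge2}\frac1{(r-1)r(r+1)}=4n\sqrt{n!}\le4n\|u^NP\| .$$

By (5.4), $S>4n$. Combining (5.5) and (5.6) yields

$$\lambda_{\max}(F(A))\ge\frac{(S-4n)^2}{nS}\,\|u^NP\|^2\ge\Bigl(\frac Sn-8\Bigr)\|u^NP\|^2 .$$

The claim follows from (5.2) and (5.4). ∎

### 5.4. Completion of the second theorem

*Proof of Theorem 1.2.* The upper bounds follow from Proposition 3.2. When $A$ is real, $F(A)$ is real symmetric, so its largest eigenvalue is attained on a real vector.

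If $\log n\le28$, the lower bounds are nonpositive and hold for the all-ones matrix. If $\log n>28$, apply Proposition 5.3 with $\epsilon=0$ and with $\epsilon=1$. In the second case, Lemmas 5.1 and 2.2 replace $A$ by a real matrix with the same ratio. ∎

## 6. Two matrix consequences

Drury asked whether every $\widehat A=(\hat a_{ij})\succeq0$ satisfies

$$\sum_{k\ge2}|\hat a_{1k}|^2\operatorname{per}\widehat A(1,k|1,k)\le\operatorname{per}\widehat A, \tag{6.1}$$

where rows and columns $1$ and $k$ are deleted in the $k$th term. The question is recorded in [18, Section 7] as a consequence of a stronger conjecture of Drury, which Hutchinson [5] disproved.

**Corollary 6.1.** *Inequality (6.1) is false, and it stays false if its right side is multiplied by any constant. This holds already for real matrices of rank at most three.*

*Proof.* Let $\widehat A$ be the Gram matrix of $v$ followed by the $n$ forms of Section 5, with $\epsilon=1$. Unimodular rescaling makes $\widehat A$ real and changes neither side of (6.1). The coefficient of $u^{n-1}$ in each $f_i$ is one, so the left side is

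$$\sum_i|\kappa_i|^2\|f_i\|^2\ge S\,(n-1)!\ge(\log n-20)\,n! .$$

As in Lemma 5.1, the right side is $\|vf\|^2=2\|vu^NP\|^2$. Multiplication by $v$ increases the norm of each term counted in $m(I)$ by a factor of at most $\sqrt{j+1}\le\prod_{r\in I}\sqrt{r+1}$. Lemma 5.2 therefore gives

$$\frac{\|vu^NP\|}{\sqrt{n!}}\le\prod_{r\ge2}\Bigl(1+\frac{2\sqrt{r+1}}{r^2}\Bigr)\le\exp\Bigl(\frac52\sum_{r\ge2}r^{-3/2}\Bigr)\le e^5 .$$

The ratio of the two sides of (6.1) is thus at least $(\log n-20)/(2e^{10})$, which is unbounded. ∎

Pate [9] also studied the compounds

$$\mathcal C_k(A)=\bigl(\operatorname{per}A[\alpha|\beta]\,\operatorname{per}A(\alpha|\beta)\bigr)_{|\alpha|=|\beta|=k}.$$

Here $A[\alpha|\beta]$ keeps the indicated rows and columns and $A(\alpha|\beta)$ deletes them, so $\mathcal C_1=F$. His conjecture that $\operatorname{per}A$ is always the largest eigenvalue is false [4, 14]. The failure is unbounded for every fixed $k$.

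**Corollary 6.2.** *If $n_0=\lfloor n/k\rfloor$ satisfies $\log n_0>28$, then some $A\succeq0$ of order $n$, with positive diagonal, has*

$$\lambda_{\max}(\mathcal C_k(A))\ge(\log n_0-28)^k\operatorname{per}A .$$

*Proof.* Let $A_0$ be the complex example of order $n_0$. Take for $A$ the direct sum of $k$ copies of $A_0$ and an identity matrix of order $n-kn_0$. Then $\operatorname{per}A=(\operatorname{per}A_0)^k$. The sets containing one index from each copy select the principal submatrix $F(A_0)^{\otimes k}$ of the Hermitian matrix $\mathcal C_k(A)$. Now apply Proposition 5.3. ∎

## Appendix A. Exact expansions and estimates

### A.1. The ring polynomial

For $r\ge2$,

$$\prod_{\omega^r=1}(u+\omega tv+\omega^2u')=u^r+u'^r-\sum_{0\le p\le r/2}(-1)^p\gamma_{r,p}\,(-tv)^{r-2p}(uu')^p, \tag{A.1}$$

where $\gamma_{r,p}=\frac r{r-p}\binom{r-p}p$.

To see this, choose $y_1,y_2$ with $y_1+y_2=-tv$ and $y_1y_2=uu'$. Then

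$$u\,(u+\omega tv+\omega^2u')=(u-\omega y_1)(u-\omega y_2).$$

The product in (A.1) is therefore

$$u^{-r}(u^r-y_1^r)(u^r-y_2^r)=u^r+u'^r-(y_1^r+y_2^r),$$

and the Girard–Waring formula for $y_1^r+y_2^r$ gives (A.1).

We have $\gamma_{r,0}=1$. For $p\ge1$, the number $p!\,\gamma_{r,p}=r\,(r-p-1)!/(r-2p)!$ is a product of $p$ factors, each at most $r$. Hence $\gamma_{r,p}\le r^p/p!$. The case $\epsilon=0$ of Section 5 is obtained by setting $u'=0$.

### A.2. The residual mass

Since $\theta_r\ge1-\eta_r$,

$$\frac Sn=\sum_{r=2}^L\frac{2\theta_r}{r+1}\ge\sum_{r=2}^L\frac2{r+1}-8\sum_{r=2}^L\frac{\log r}{r(r+1)}-\frac{80L}{\sqrt n}.$$

The first sum on the right is at least

$$2\log\frac{L+2}3\ge\log n-2\log120>\log n-10 .$$

Summation by parts gives

$$\sum_{r=2}^L\frac{\log r}{r(r+1)}\le\sum_{r=2}^L\frac{\log r-\log(r-1)}r\le\sum_{r\ge2}\frac1{r(r-1)}=1 .$$

Finally, $80L/\sqrt n\le2$. These three estimates prove (5.4).
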